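\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\kb}{\overline{k}}
\newcommand{\dv}{\operatorname{\underline{dim}}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
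\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Connected components of quiver Grassmannians]{Flows of submodules and connected components of quiver Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a finite-dimensional algebra over an algebraically closed field. We prove that the non-empty quiver Grassmannians of $A$ are all connected if and only if $\Hom_A(X,Y)\neq 0$ whenever $X$ and $Y$ are non-zero modules with the same dimension vector. This condition holds for every $\tau$-tilting finite algebra. In particular, it holds for Dynkin quivers, where connectedness was conjectured by Fedotov and Feigin, and for their preprojective algebras. For $\tau$-tilting finite algebras, we show moreover that a non-empty quiver Grassmannian is simply connected over $\C$, has a non-empty connected real locus over $\R$, and has $1$ point modulo $q$ over $\F_q$. We also determine the connected components of all quiver Grassmannians of acyclic Euclidean quivers.
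\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Quiver Grassmannians}

Let $k$ be a field with algebraic closure $\kb$, let $Q$ be a finite quiver, and let $A$ be the quotient of the path algebra $kQ$ by an admissible ideal. All modules are finite-dimensional. Given an $A$-module $M$ and a dimension vector $e$, the \textit{quiver Grassmannian} $\Gr_e(M)$ is the projective $k$-scheme parameterizing the submodules $N\subseteq M$ with $\dv N=e$. Every projective variety over $\kb$ is a quiver Grassmannian \cite{Reineke}, and one may even prescribe the quiver, as long as it is wild and acyclic \cite{RingelWild}. General statements about the topology of $\Gr_e(M)$ therefore require assumptions on $A$ or on $M$.

\smallskip

The question studied here is for which algebras all quiver Grassmannians are connected. This is known for quivers of type $A_n$. Fedotov and Feigin record this fact in \cite[Remark~2.2]{FF} and, on the basis of computations in type $D_n$, put forward the conjecture that it holds for the other Dynkin quivers. The closest earlier results are the following.
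\begin{itemize}
\item For Dynkin quivers, Wolf \cite{Wolf} computed the number of $\F_q$-points of a quiver Grassmannian modulo $q$, and Cerulli Irelli, Esposito, Franzen and Reineke \cite{CEFR} constructed cell decompositions. The Dynkin case could also be extracted from a combination of these two results. Both depend on the algebra being hereditary.
\item If $A$ is local, then $\Gr_e(M)$ is the fixed locus of the unipotent group $1+\rad A$ in an ordinary Grassmannian, so it is connected by a theorem of Horrocks \cite{Horrocks}.
\end{itemize}

We shall answer the question for an arbitrary algebra. The answer applies in particular to a class which contains both of the families above. Recall that a \textit{brick} over $A_{\kb}$ is a module with endomorphism ring $\kb$. We say that $A$ is \textit{$\tau$-tilting finite} if $A_{\kb}$ is so, which by \cite{DIJ} means that $A_{\kb}$ has finitely many bricks up to isomorphism. Representation-finite algebras and local algebras are $\tau$-tilting finite. So are the preprojective algebras of Dynkin quivers \cite{Mizuno}, almost all of which are wild.

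\subsection{Flows of submodules}

Let $N$ and $N'$ be two points of $\Gr_e(M)$. The modules $X=N/(N\cap N')$ and $Y=N'/(N\cap N')$ have the same dimension vector, and $(N+N')/(N\cap N')=X\oplus Y$. The multiplicative group acts on this subquotient by scaling $Y$, even when $M$ itself has no useful torus action. The orbit of the graph of a non-zero morphism $X\to Y$ closes up to a rational curve, which joins $N$ to a point having a larger intersection with $N'$. We call this curve a \textit{flow}. The relevant condition on $A$ is that such a morphism can always be found.

\begin{definition}\label{defH}
The algebra $A$ satisfies condition $(\mathrm H)$ if $\Hom(X,Y)\neq0$ for all non-zero $A_{\kb}$-modules $X$ and $Y$ such that $\dv X=\dv Y$.
\end{definition}

Our main result is the following. It is proved in Section~\ref{secCC}.

\begin{theorem}\label{mainA}
The non-empty quiver Grassmannians of $A_{\kb}$-modules are all connected if and only if $A$ satisfies $(\mathrm H)$. Moreover:
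\begin{enumerate}
\item If $A$ is $\tau$-tilting finite, then it satisfies $(\mathrm H)$.
\item If $A_{\kb}$ has infinitely many bricks of the same dimension, then it has a disconnected quiver Grassmannian.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{corDynkin}
Let $Q$ be a Dynkin quiver and let $M$ be a module over its path algebra or over its preprojective algebra. Then every non-empty $\Gr_e(M)$ is geometrically connected.
\end{corollary}

The second brick-Brauer--Thrall conjecture (see \cite[Conjecture~2.1]{MP}) predicts that every algebra falls under case (1) or case (2) of Theorem~\ref{mainA}. We do not prove this conjecture, nor that $(\mathrm H)$ implies $\tau$-tilting finiteness in general. Wherever the conjecture is known, Theorem~\ref{mainA} characterizes $\tau$-tilting finiteness by the connectedness of quiver Grassmannians. This is the case for algebras whose Auslander--Reiten quiver has a generalized standard component \cite[Theorem~C]{MP}, for instance for path algebras. Case (2) also applies as soon as some rational ray lies outside the $\tau$-tilting fan \cite{MP2}.

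\smallskip

Proving connectedness by a chain of one-parameter orbits along which an integer decreases is a classical device. Simpson applies it to Higgs bundles \cite[\S 11]{Simpson}, and Schaffhauser and Scognamiglio use orbits defined over $\R$ to treat real loci \cite{SS}. Our flows are defined over the ground field, which gives information on rational points.

\begin{theorem}\label{mainB}
Assume that $A$ satisfies $(\mathrm H)$, let $M$ be an $A$-module, and assume that the scheme $G=\Gr_e(M)$ is non-empty.
\begin{enumerate}
\item Any two points of $G(k)$ are joined by a chain of morphisms $\PP^1_k\to G$, consecutive members of which meet at images of $k$-points.
\item If $k=\R$, then $G(\R)$ has at most one connected component. It has exactly one if $A$ is $\tau$-tilting finite.
\item If $k=\C$, then $G(\C)$ is simply connected. If in addition $G$ is smooth, then it is stably rational.
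\item If $k=\F_q$, then $|G(\F_q)|\equiv 1 \pmod q$. In particular, $G$ has a rational point.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are proved in Sections~\ref{secCC} and~\ref{secReal}. Parts (3) and (4) are proved in Section~\ref{secCyl}, where we show that the complement of any rational point of $G$ is a finite disjoint union of cylinders.

\subsection{Euclidean quivers}

When $(\mathrm H)$ fails, flows still reduce the study of connected components to pairs $N,N'$ with $\Hom(X,Y)=0$. For Euclidean quivers this is enough to count the components. Let $k=\kb$, let $Q$ be an acyclic Euclidean quiver, and let $\partial$ be the defect, normalized so as to be positive on preinjective modules. Write a $kQ$-module as
\begin{equation}\label{PRI}
M=P\oplus R\oplus I,\qquad R=\bigoplus_x R_x,
\end{equation}
where $P$ is preprojective, $I$ is preinjective, and $R_x$ is the part of the regular module $R$ which lies in the tube $x$.

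\begin{theorem}\label{mainC}
If $\Gr_e(M)$ is non-empty, then $\partial(e)\leq\partial(I)$. Moreover:
\begin{enumerate}
\item If $\partial(e)<\partial(I)$, then $\Gr_e(M)$ is connected.
\item If $\partial(e)=\partial(I)$, then the connected components of $\Gr_e(M)$ are in bijection with the families of dimension vectors $(e_x)_x$ such that
\[
\partial(e_x)=0,\qquad \Gr_{e_x}(R_x)\neq\emptyset,\qquad \sum_x e_x=e-\dv I .
\]
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{secEuclid}. By \cite{RingelWild}, the corresponding problem for a wild quiver is that of counting the components of an arbitrary projective variety.

\section{Modules with the same dimension vector}

\subsection{Grassmannians of submodules}

We view an $A$-module $M$ as a representation $(M_i,M_a)$ of $Q$. Then $\Gr_e(M)$ is the closed subscheme of $\prod_i\Gr(e_i,M_i)$ defined by the conditions $M_a(N_i)\subseteq N_j$, for all arrows $a:i\to j$. Its tangent space at a rational point $N$ is
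\begin{equation}\label{tangent}
T_N\Gr_e(M)=\Hom_A(N,M/N),
\end{equation}
see for instance \cite[\S 2]{Wolf}. Dimension vectors are ordered coordinatewise, and we put $|\beta|=\sum_i\beta_i$. The Euler form of $Q$ is
\[
\langle\alpha,\beta\rangle=\sum_i\alpha_i\beta_i-\sum_{a:i\to j}\alpha_i\beta_j .
\]
For two $A$-modules $X$ and $Y$, the space $\Hom_A(X,Y)$ is the kernel of the linear map
\begin{equation}\label{homcomplex}
\bigoplus_i\Hom_k(X_i,Y_i)\longrightarrow\bigoplus_{a:i\to j}\Hom_k(X_i,Y_j),
\qquad (f_i)\longmapsto (Y_af_i-f_jX_a).
\end{equation}
Its cokernel is $\Ext^1_{kQ}(X,Y)$. In particular,
\begin{equation}\label{euler}
\dim\Hom_A(X,Y)=\langle\dv X,\dv Y\rangle+\dim\Ext^1_{kQ}(X,Y).
\end{equation}

\subsection{A bounded version of the condition}

For a given quiver Grassmannian, only finitely many dimension vectors matter. We say that $A$ satisfies $(\mathrm H_\gamma)$ if the requirement of Definition~\ref{defH} holds whenever $\dv X=\dv Y\leq\gamma$.

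\begin{lem}\label{fields}
Assume that $A$ satisfies $(\mathrm H_\gamma)$ and let $k'$ be any field containing $k$. Then $\Hom(X,Y)\neq0$ for all non-zero $A_{k'}$-modules with $\dv X=\dv Y\leq\gamma$.
\end{lem}

\begin{proof}
Let $0\neq\beta\leq\gamma$ and let $\Rep_A(\beta)$ be the affine $k$-scheme of $A$-module structures of dimension vector $\beta$. The injectivity of \eqref{homcomplex} defines an open subscheme of $\Rep_A(\beta)\times\Rep_A(\beta)$. It is of finite type over $k$ and has no $\kb$-point, so it is empty.
\end{proof}

\subsection{The $\tau$-tilting finite case}

In this subsection, $k=\kb$. Let $\tau$ be the Auslander--Reiten translation. A module $U$ is \textit{$\tau$-rigid} if $\Hom(U,\tau U)=0$. We denote by $\Fac U$ the class of quotients of finite direct sums of copies of $U$. We use the following results.
\begin{enumerate}
\item[(T1)] If $P_1\to P_0\to U\to0$ is a minimal projective presentation, then for every module $Z$
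\[
\dim\Hom(U,Z)-\dim\Hom(Z,\tau U)=\dim\Hom(P_0,Z)-\dim\Hom(P_1,Z)
\]
\cite[Proposition~2.4]{AIR}. The right-hand side is a $\Z$-linear function of $\dv Z$, which we denote by $\theta_U(Z)$.
\item[(T2)] If $U$ is $\tau$-rigid and $Z\in\Fac U$, then $\Hom(Z,\tau U)=0$ and $\Ext^1_A(U,Z)=0$ \cite[Proposition~1.2]{AIR}.
\item[(T3)] If $A$ is $\tau$-tilting finite, then every class of modules closed under quotients and extensions is of the form $\Fac U$ with $U$ $\tau$-rigid. Moreover, every brick is of the form $U/(\rad\End U)U$ with $U$ indecomposable and $\tau$-rigid. See \cite[Theorem~2.7]{AIR} and \cite[Theorems~3.8, 4.1 and~4.2]{DIJ}.
\end{enumerate}

The next proposition is a direct consequence of this theory. For modules which lie in the same irreducible component of $\Rep_A(\beta)$, its first assertion appears in \cite[Proposition~B]{MP}.

\begin{prop}\label{tauH}
Let $A$ be $\tau$-tilting finite.
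\begin{enumerate}
\item $A$ satisfies $(\mathrm H)$.
\item The coordinates of the dimension vector of a brick have greatest common divisor $1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $X\neq0$ and assume that $\Hom(X,Y)=0$. The class of all $Z$ with $\Hom(Z,Y)=0$ is closed under quotients and extensions, so it is $\Fac U$ for some $\tau$-rigid $U$. Since $X$ belongs to it, (T1) and (T2) give $\theta_U(X)=\dim\Hom(U,X)>0$. Since $U$ belongs to it, $\theta_U(Y)=-\dim\Hom(Y,\tau U)\leq0$. Hence $\dv X\neq\dv Y$.

\smallskip

(2) Write the brick as $B=U/U'$ with $U'=(\rad\End U)U$, as in (T3). We have $U'\in\Fac U$, so the map $\End U\to\Hom(U,B)$ is surjective by (T2). It vanishes on the radical of the local ring $\End U$. Therefore $\theta_U(B)=\dim\Hom(U,B)=1$.
\end{proof}

\section{Flows of submodules}

\subsection{The flow attached to a morphism}

Let $k$ be arbitrary again. We fix an $A$-module $M$ of dimension vector $d$ and put
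\[
G=\Gr_e(M),\qquad \gamma=\min(e,d-e),
\]
where the minimum is taken coordinatewise. For $N,N'\in G(k)$, we shall always write
\begin{equation}\label{KLXY}
K=N\cap N',\qquad L=N+N',\qquad X=N/K,\qquad Y=N'/K .
\end{equation}
Thus $L/K=X\oplus Y$ and $\dv X=\dv Y$. Since $X$ is a quotient of $N$ and embeds in $M/N'$, we have $\dv X\leq\gamma$. We put $\dist(N,N')=\dim X$, which vanishes only when $N=N'$. Taking preimages in $L$ defines a closed immersion
\begin{equation}\label{subGr}
\Gr_{\dv X}(X\oplus Y)\hookrightarrow G .
\end{equation}
The following lemma rests on the familiar degeneration of the graph of a linear map to the sum of its kernel and its image.

\begin{lem}\label{flow}
Let $\phi\in\Hom_A(X,Y)$. There is a morphism of $k$-schemes $f_\phi:\PP^1\to G$ such that $f_\phi(0)=N$ and
\[
\dist\big(f_\phi(\infty),N'\big)=\dist(N,N')-\rk\phi .
\]
\end{lem}

\begin{proof}
At each vertex $i$, choose a linear complement $C_i$ of $\ker\phi_i$ in $X_i$. For $[s:t]\in\PP^1$, put
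\[
Z_i[s:t]=\ker\phi_i\oplus\{sc+t\phi_i(c)\mid c\in C_i\}\subseteq X_i\oplus Y_i .
\]
Since $\phi_i$ is injective on $C_i$, these subspaces form a subbundle of rank $\dim X_i$ over $\PP^1$. On the chart $s=1$, the family $Z$ is the graph of the morphism $t\phi$, so it is a family of submodules. Being a submodule is a closed condition and $\PP^1$ is reduced, so $Z$ defines a morphism $\PP^1\to\Gr_{\dv X}(X\oplus Y)$. Let $f_\phi$ be its composite with \eqref{subGr}.

At $0=[1:0]$ we have $Z=X$, so $f_\phi(0)=N$. At $\infty=[0:1]$ we have $Z=\ker\phi\oplus\im\phi$, whose intersection with $Y$ is $\im\phi$. Hence $\dist(f_\phi(\infty),N')=\dim\ker\phi$.
\end{proof}

\subsection{Connected components}\label{secCC}

\begin{prop}\label{chains}
Assume that $A$ satisfies $(\mathrm H_\gamma)$ and let $N,N'\in G(k)$. There are points $N=N^0,N^1,\dots,N^r=N'$ of $G(k)$, with $r\leq|\gamma|$, and $k$-morphisms $f_1,\dots,f_r:\PP^1\to G$ such that $f_j(0)=N^{j-1}$ and $f_j(\infty)=N^j$. In particular, $G$ is empty or geometrically connected.
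\end{prop}

\begin{proof}
We argue by induction on $\dist(N,N')\leq|\gamma|$. If $N\neq N'$, then $X$ and $Y$ are non-zero and have the same dimension vector, which is at most $\gamma$. Lemma~\ref{fields} provides a non-zero morphism $\phi:X\to Y$ over $k$. By Lemma~\ref{flow}, $f_\phi$ joins $N$ to a $k$-point which is strictly closer to $N'$. The last assertion follows by applying the first one over $\kb$.
\end{proof}

This proves Theorem~\ref{mainB}(1). We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{mainA}]
We may assume that $k=\kb$. If $(\mathrm H)$ holds, Proposition~\ref{chains} shows that all non-empty quiver Grassmannians are connected.

Conversely, let $X$ and $Y$ be modules of the same dimension vector $\beta\neq0$ with $\Hom(X,Y)=0$. By \eqref{tangent}, the tangent space of $\Gr_\beta(X\oplus Y)$ at $X$ is zero, so $X$ is an isolated point. As $Y$ is a second point, $\Gr_\beta(X\oplus Y)$ is disconnected.

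Assertion (1) is Proposition~\ref{tauH}. For (2), we use that an algebra with infinitely many bricks of the same dimension has two non-zero Hom-orthogonal modules in one irreducible component of some $\Rep_A(\beta)$ \cite[Proposition~B]{MP}. Such a pair violates $(\mathrm H)$.
\end{proof}

Corollary~\ref{corDynkin} follows, by Gabriel's theorem and \cite{Mizuno}. The bounded condition also gives a purely numerical criterion, which is valid for every algebra.

\begin{corollary}
If $\langle\beta,\beta\rangle>0$ for all non-zero dimension vectors $\beta\leq\min(e,d-e)$, then $\Gr_e(M)$ is empty or geometrically connected for every $M$ of dimension vector $d$.
\end{corollary}

\begin{proof}
By \eqref{euler}, the assumption implies $(\mathrm H_\gamma)$.
\end{proof}

For Dynkin quivers, this gives a proof of connectedness which does not use $\tau$-tilting theory.

\subsection{The real locus}\label{secReal}

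Let $k=\R$ and denote by $\sigma$ the complex conjugation of $M_\C$. It is antilinear and commutes with the action of $A$. The real points of $G$ correspond to the submodules $N\in G(\C)$ with $\sigma N=N$.

\begin{proof}[Proof of Theorem~\ref{mainB}(2)]
Each morphism $f_j$ of Proposition~\ref{chains} restricts to a continuous map from the circle $\PP^1(\R)$ to $G(\R)$. Hence any two real points lie in the same connected component of $G(\R)$.

\smallskip

Assume now that $A$ is $\tau$-tilting finite. Choose $N\in G(\C)$ such that $\dist(N,\sigma N)$ is minimal, and apply \eqref{KLXY} to $N'=\sigma N$. The submodules $K$ and $L$ are $\sigma$-stable, and $L/K=X\oplus\sigma X$. A submodule $Z\subseteq L/K$ with $\dv Z=\dv X$ defines a point of $G(\C)$ whose distance to its conjugate is $\dim X-\dim(Z\cap\sigma Z)$. By minimality,
\begin{equation}\label{noreal}
Z\cap\sigma Z=0\quad\text{for every such }Z .
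\end{equation}

Suppose that $X\neq0$. By $(\mathrm H)$, there is a non-zero morphism $\phi:X\to\sigma X$, and we choose one of minimal rank. Then $\psi=\sigma\circ\phi$ is an antilinear endomorphism of $X$ which commutes with $A$. Let $B=\psi(X)$, a non-zero submodule of $X$.

Apply \eqref{noreal} to $Z=\ker\phi\oplus\im\phi=\ker\psi\oplus\sigma B$. We get $\ker\psi\cap B=0$, so $\psi$ restricts to a bijection of $B$. If $u$ is a non-zero endomorphism of $B$, then $\sigma u\psi:X\to\sigma X$ is a non-zero morphism of rank $\rk u$, so $u$ is invertible by the choice of $\phi$. Thus $B$ is a brick and $\psi^2|_B$ is a non-zero scalar $\lambda$. This scalar commutes with $\psi$, so it is real. We distinguish two cases.

\smallskip

\textbf{Case 1.} If $\lambda<0$, a real multiple of $\psi$ is a quaternionic structure on each vector space $B_i$. All coordinates of $\dv B$ are then even, which contradicts Proposition~\ref{tauH}(2).

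\smallskip

\textbf{Case 2.} If $\lambda>0$, we rescale $\phi$ by a real number so that $\lambda=1$. Let $Z=\{x+\sigma\psi(x)\mid x\in X\}$ be the graph of $\phi$. For $b\in B$, we have
\[
\sigma\big(b+\sigma\psi(b)\big)=\psi(b)+\sigma b=\psi(b)+\sigma\psi\big(\psi(b)\big)\in Z ,
\]
which contradicts \eqref{noreal}.

\smallskip

Therefore $X=0$, and $N$ is a real point.
\end{proof}

\subsection{Quiver Grassmannians of Euclidean type}\label{secEuclid}

In this subsection, $k=\kb$ and $A=kQ$, where $Q$ is acyclic and Euclidean. We recall some standard facts, for which we refer to \cite{CB,RingelBook}.

The quadratic form $\langle\beta,\beta\rangle$ is positive semidefinite and vanishes exactly on $\Z\delta$, where $\delta$ is the minimal positive imaginary root. The defect is $\partial(\beta)=\langle\delta,\beta\rangle=-\langle\beta,\delta\rangle$. An indecomposable module is preprojective, regular or preinjective according as its defect is negative, zero or positive. Non-zero morphisms between these three classes only go from left to right, and $\Ext^1(P',R')=0$ when $P'$ is preprojective and $R'$ is regular. Consequently, having no preprojective summand is preserved by quotients and extensions, and having no preinjective summand is preserved by submodules and extensions.

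The regular modules form an exact abelian subcategory, which is the direct sum of the tubes. Each tube is equivalent to the category of nilpotent representations of an oriented cycle, and the dimension vectors of its simple objects are linearly independent.

\begin{lem}\label{regularpair}
Let $X$ and $Y$ be non-zero modules such that $\dv X=\dv Y$ and $\Hom(X,Y)=0$. Then $\Ext^1(X,Y)=0$, and $X$ and $Y$ are regular. They do not both lie in one and the same tube.
\end{lem}

\begin{proof}
By \eqref{euler} and semidefiniteness, $\Ext^1(X,Y)=0$ and $\dv X=\dv Y=m\delta$ for some $m>0$. Every summand $X'$ of $X$ then satisfies $\langle\dv X',m\delta\rangle=0$, and every summand $Y'$ of $Y$ satisfies $\langle m\delta,\dv Y'\rangle=0$. So all summands have defect zero.

If $X$ and $Y$ lay in one tube, they would have the same composition factors in that tube. They would therefore correspond to modules with the same dimension vector over a finite-dimensional Nakayama algebra. Such an algebra is representation-finite, so this contradicts Proposition~\ref{tauH}(1).
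\end{proof}

\begin{lem}\label{stein}
Let $W$ be a module with $\partial(W)\neq0$. If $W$ has a submodule $V$ such that $\Ext^1(V,W/V)=0$, then $\Gr_{\dv V}(W)$ is connected.
\end{lem}

\begin{proof}
Put $w=\dv W$ and $v=\dv V$. Let $p:\mathcal G\to\Rep_A(w)$ be the universal quiver Grassmannian, whose fibre over $W'$ is $\Gr_v(W')$. The variety $\mathcal G$ is a vector bundle over a product of Grassmannians, so it is smooth and irreducible, and $p$ is projective. The cokernel of the differential of $p$ at $(W,V)$ is the cokernel of \eqref{homcomplex} for the pair $(V,W/V)$, see \cite[\S 3]{Schofield}. It vanishes by assumption, so $p$ is dominant and hence surjective.

We claim that $\Rep_A(w)$ has a dense orbit. By \cite{Kac}, a general module of dimension vector $w$ is a direct sum of bricks with no extensions between distinct summands. As $\partial(w)\neq0$, one summand $E$ has non-zero defect. Suppose that another summand $E'$ has dimension vector in $\Z\delta$. Then $\langle\dv E,\dv E'\rangle=-\langle\dv E',\dv E\rangle\neq0$, so one of $\Ext^1(E,E')$ and $\Ext^1(E',E)$ is non-zero, which is impossible. Therefore the quadratic form is positive on every summand, and \eqref{euler} shows that these bricks have no self-extensions. The general module $W_0$ is thus rigid, and its orbit $\mathcal O$ is open.

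The open subset $p^{-1}(\mathcal O)$ is irreducible. It is a homogeneous fibration over $\mathcal O$, and the stabilizer $\Aut(W_0)$ is connected, so its fibre $\Gr_v(W_0)$ is connected. In the Stein factorization of $p$, the finite morphism is therefore generically bijective. Its target is an affine space, hence normal, so it is bijective. Thus all fibres of $p$ are connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainC}]
Let $N\in G$, with $M$ as in \eqref{PRI}. The module $I/(N\cap I)$ is preinjective, and $N/(N\cap I)$ has no preinjective summand because it embeds in $P\oplus R$. Hence
\[
\partial(e)=\partial(I)-\partial\big(I/(N\cap I)\big)+\partial\big(N/(N\cap I)\big)\leq\partial(I).
\]
Equality holds if and only if $I\subseteq N$ and $N/I$ is regular.

\smallskip

\textbf{Case 1.} Assume that $\partial(e)<\partial(I)$ and that $G$ is disconnected. Choose $N$ and $N'$ in different components, with $\dist(N,N')$ minimal. In the notation \eqref{KLXY}, Lemma~\ref{flow} and its analogue with $N$ and $N'$ exchanged give $\Hom(X,Y)=\Hom(Y,X)=0$. By Lemma~\ref{regularpair}, $X$ and $Y$ are regular and $\Ext^1(X,Y)=0$.

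We claim that $K$ has a non-zero preprojective summand or that $M/L$ has a non-zero preinjective summand. Otherwise, $N$ has no preprojective summand, being an extension of $X$ by $K$. Likewise $M/N$ has no preinjective summand. The latter gives $I\subseteq N$. The module $N/I$ is then a quotient of $N$ and a submodule of $P\oplus R$, so it is regular. This gives $\partial(e)=\partial(I)$, which proves the claim.

\smallskip

\textbf{Sub-case 1.} Suppose that $K=K_1\oplus K_2$ with $K_1$ non-zero and preprojective. Put $W=L/K_2$ and $V=N/K_2$. Then $\partial(W)=\partial(K_1)<0$ and $W/V\simeq Y$. As $V$ is an extension of $X$ by $K_1$, we have $\Ext^1(V,Y)=0$.

\smallskip

\textbf{Sub-case 2.} Suppose that $M/L$ has a non-zero preinjective summand $J=L_1/L$. Put $W=L_1/K$ and $V=X$. Then $\partial(W)=\partial(J)>0$. As $W/V$ is an extension of $J$ by $Y$, and as $\Ext^1(X,J)$ is dual to $\Hom(J,\tau X)=0$, we have $\Ext^1(V,W/V)=0$.

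\smallskip

In both sub-cases, $\Gr_{\dv V}(W)$ is connected by Lemma~\ref{stein}. It embeds in $G$, and its image contains $N$ and $N'$. This is a contradiction.

\smallskip

\textbf{Case 2.} Assume that $\partial(e)=\partial(I)$. Every $N\in G$ contains $I$, and $N/I$ is a regular submodule of $P\oplus R$. Hence $N=I\oplus\bigoplus_xN_x$, where $N_x$ is a regular submodule of $R_x$. Conversely, every submodule of $R_x$ of defect zero is regular. So $G$ is the finite disjoint union of the closed subsets $\prod_x\Gr_{e_x}(R_x)$, indexed by the families $(e_x)$ of the statement.

It remains to see that each factor is connected. Two points of $\Gr_{e_x}(R_x)$ are subobjects of $R_x$ in the tube $x$, so the associated modules $X$ and $Y$ lie in that tube. If the points are distinct, then $\Hom(X,Y)\neq0$ by Lemma~\ref{regularpair}. We conclude by Lemma~\ref{flow} and induction on the distance.
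\end{proof}

\begin{remark}
For the Kronecker quiver, let $M$ be a sum of $n$ pairwise non-isomorphic regular modules of dimension vector $\delta$. Then Theorem~\ref{mainC}(2) gives $\binom nj$ components for $\Gr_{j\delta}(M)$, each of which is a point.
\end{remark}

\section{Cylinders in quiver Grassmannians}\label{secCyl}

\subsection{The complement of a rational point}

We return to an arbitrary field $k$ and an arbitrary algebra $A$, and we keep the notation $G$ and $\gamma$. Instead of following one flow at a time, we now group together all the points with a given intersection and a given sum with a base point. Locally closed subsets are given their reduced structure.

\begin{prop}\label{cylinders}
Assume that $A$ satisfies $(\mathrm H_\gamma)$ and let $N_0\in G(k)$. There are closed subsets
\[
\{N_0\}=G_0\subseteq G_1\subseteq\dots\subseteq G_r=G
\]
such that $G_j\setminus G_{j-1}\simeq S_j\times\Aff^{m_j}$ for all $j\geq1$, where $S_j$ is a $k$-variety and $m_j\geq1$.
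\end{prop}

\begin{proof}
For $0\leq\beta\leq\gamma$, let $G^\beta$ be the locally closed set of all $N$ such that $N/(N\cap N_0)$ has dimension vector $\beta$. The closure of $G^\beta$ is contained in $\bigcup_{\beta'\leq\beta}G^{\beta'}$, and $G^0=\{N_0\}$. It therefore suffices to filter each $G^\beta$ with $\beta\neq0$ by closed subsets whose successive differences have the required form.

On $G^\beta$, the map $N\to M/N_0$ has constant rank at each vertex. So $K=N\cap N_0$ and $L=N+N_0$ form subbundles, and we obtain a morphism
\[
\pi:G^\beta\longrightarrow T=\Gr_{e-\beta}(N_0)\times\Gr_\beta(M/N_0),
\qquad N\longmapsto(K,L/N_0).
\]
Over $T$ there is a tautological exact sequence of families of modules
\begin{equation}\label{tautseq}
0\longrightarrow N_0/K\longrightarrow L/K\longrightarrow L/N_0\longrightarrow0 .
\end{equation}
The points of $G^\beta$ above $(K,L/N_0)$ correspond to the submodules $N/K$ of $L/K$ which are complementary to $N_0/K$. This also holds in families, so $G^\beta$ is the reduced scheme of $A$-linear sections of \eqref{tautseq}.

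Locally on $T$, such sections are the solutions of a system of affine-linear equations whose coefficients are regular functions. By Noetherian induction, $T$ has a finite filtration by closed subsets such that, over each successive difference $S$, the scheme of solutions is either empty or isomorphic to $S\times\Aff^m$. In the second case, a fibre is a torsor under $\Hom(L/N_0,N_0/K)$. Both modules have dimension vector $\beta$, so $m\geq1$ by Lemma~\ref{fields}. The preimage of this filtration under $\pi$ has the required properties.
\end{proof}

\subsection{Fundamental group and stable rationality}

\begin{proof}[Proof of Theorem~\ref{mainB}(3)]
We identify varieties with their spaces of complex points. Choose $N_0\in G$ and let $\mathcal L$ be a local system of $\Q$-vector spaces on $G$, of arbitrary rank. Let $\mathrm{pr}:S_j\times\C^{m_j}\to S_j$ be the projection of one of the pieces in Proposition~\ref{cylinders}. The stalks of $R^i\mathrm{pr}_!\mathcal L$ are compactly supported cohomology groups of $\C^{m_j}$ with constant coefficients, so they vanish for $i<2m_j$. Hence $H^i_c(G_j\setminus G_{j-1},\mathcal L)=0$ for $i\leq1$.

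The long exact sequences of the filtration give $H^i_c(G\setminus\{N_0\},\mathcal L)=0$ for $i\leq1$. Since $G$ is compact, the restriction map $H^0(G,\mathcal L)\to\mathcal L_{N_0}$ is therefore bijective. Thus $\pi_1(G,N_0)$ acts trivially in each of its representations over $\Q$. Taking the regular representation, we see that $\pi_1(G,N_0)$ is trivial.

\smallskip

Proposition~\ref{cylinders} also shows that $[G]\equiv1$ modulo $[\Aff^1]$ in the Grothendieck ring of complex varieties. By the theorem of Larsen and Lunts \cite{LL}, a smooth connected projective variety with this property is stably rational.
\end{proof}

\subsection{An application to finite fields}

\begin{proof}[Proof of Theorem~\ref{mainB}(4)]
Choose $s\geq1$ such that $G$ has a point $N_0$ over $\F_{q^s}$, and apply Proposition~\ref{cylinders} over that field. Let $\Phi$ be the geometric Frobenius of $\F_q$. All cohomology groups below are $\ell$-adic and taken over $\overline{\F}_q$.

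By Deligne's integrality theorem \cite[Expos\'e~XXI, \S 5]{SGA7}, the eigenvalues of $\Phi^s$ on $H^*_c(S_j)$ are algebraic integers. We have $H^i_c(S_j\times\Aff^{m_j})=H^{i-2m_j}_c(S_j)(-m_j)$ with $m_j\geq1$. So every eigenvalue of $\Phi^s$ on $H^*_c(G\setminus\{N_0\})$ is $q^s$ times an algebraic integer.

For $i>0$, the group $H^i(G)$ is a quotient of $H^i_c(G\setminus\{N_0\})$. If $\alpha$ is an eigenvalue of $\Phi$ on it, then $(\alpha/q)^s$ is an algebraic integer, and hence so is $\alpha/q$. By Proposition~\ref{chains}, $H^0(G)$ is one-dimensional, with trivial action of $\Phi$. The Grothendieck--Lefschetz trace formula now shows that $(|G(\F_q)|-1)/q$ is an algebraic integer. Being rational, it is an integer.
\end{proof}

\begin{thebibliography}{CEFR21}

\bibitem[AIR14]{AIR}
T.~Adachi, O.~Iyama and I.~Reiten, \textit{$\tau$-tilting theory}, Compos. Math. \textbf{150} (2014), 415--452.

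\bibitem[CEFR21]{CEFR}
G.~Cerulli Irelli, F.~Esposito, H.~Franzen and M.~Reineke, \textit{Cell decompositions and algebraicity of cohomology for quiver Grassmannians}, Adv. Math. \textbf{379} (2021), 107544.

\bibitem[CB92]{CB}
W.~Crawley-Boevey, \textit{Lectures on representations of quivers}, lecture notes, Oxford, 1992.

\bibitem[DIJ19]{DIJ}
L.~Demonet, O.~Iyama and G.~Jasso, \textit{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. IMRN (2019), no.~3, 852--892.

\bibitem[FF25]{FF}
S.~Fedotov and E.~Feigin, \textit{PrIncipal quiver Grassmannians: conjectures}, arXiv:2512.09731.

\bibitem[Hor69]{Horrocks}
G.~Horrocks, \textit{Fixed point schemes of additive group actions}, Topology \textbf{8} (1969), 233--242.

\bibitem[Kac82]{Kac}
V.~G.~Kac, \textit{Infinite root systems, representations of graphs and invariant theory II}, J. Algebra \textbf{78} (1982), 141--162.

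\bibitem[LL03]{LL}
M.~Larsen and V.~A.~Lunts, \textit{Motivic measures and stable birational geometry}, Mosc. Math. J. \textbf{3} (2003), 85--95.

\bibitem[Miz14]{Mizuno}
Y.~Mizuno, \textit{Classifying $\tau$-tilting modules over preprojective algebras of Dynkin type}, Math. Z. \textbf{277} (2014), 665--690.

\bibitem[MP24]{MP}
K.~Mousavand and C.~Paquette, \textit{Hom-orthogonal modules and brick-Brauer-Thrall conjectures}, arXiv:2407.20877.

\bibitem[MP26]{MP2}
K.~Mousavand and C.~Paquette, \textit{A proof of the second brick-Brauer-Thrall conjecture for $E$-infinite algebras}, arXiv:2609.31417.

\bibitem[Rei13]{Reineke}
M.~Reineke, \textit{Every projective variety is a quiver Grassmannian}, Algebr. Represent. Theory \textbf{16} (2013), 1313--1314.

\bibitem[Rin84]{RingelBook}
C.~M.~Ringel, \textit{Tame algebras and integral quadratic forms}, Lecture Notes in Math. 1099, Springer, 1984.

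\bibitem[Rin18]{RingelWild}
C.~M.~Ringel, \textit{Quiver Grassmannians for wild acyclic quivers}, Proc. Amer. Math. Soc. \textbf{146} (2018), 1873--1877.

\bibitem[SS25]{SS}
F.~Schaffhauser and T.~Scognamiglio, \textit{Real Bialynicki-Birula flows in moduli spaces of Higgs bundles}, arXiv preprint, 2025.

\bibitem[Sch92]{Schofield}
A.~Schofield, \textit{General representations of quivers}, Proc. London Math. Soc. \textbf{65} (1992), 46--64.

\bibitem[SGA7]{SGA7}
P.~Deligne and N.~Katz, \textit{Groupes de monodromie en g\'eom\'etrie alg\'ebrique II}, Lecture Notes in Math. 340, Springer, 1973.

\bibitem[Sim94]{Simpson}
C.~T.~Simpson, \textit{Moduli of representations of the fundamental group of a smooth projective variety II}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{80} (1994), 5--79.

\bibitem[Wol09]{Wolf}
S.~Wolf, \textit{A geometric version of BGP reflection functors}, arXiv:0908.4244.

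\end{thebibliography}

\end{document}
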